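\documentclass[reprint,amsmath,amssymb,prl]{revtex4-1}
\usepackage{physics}
\usepackage{hyperref}

\begin{document}

\title{Deterministic Charging of Quantum Batteries by Indefinite Causal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two static chargers in a quantum switch can fill an empty battery, but only upon post-selection, and the effect has been compared only with restricted definite-order protocols. We remove both limitations. For every $N\geq3$ we construct $N$ static chargers that, with a quantum switch, fill a many-cell battery with certainty while its local Hamiltonian stays on. Every definite-order protocol that makes $N$ calls to these chargers and has no other source of energy succeeds with probability at most $1/(N-1)!$, whatever ancillas, measurements and feedback it uses. The ratio of the stored energies also approaches $(N-1)!$. We then show that this factor is the largest that quantum control of causal order can give, for unitary and non-unitary chargers alike. Finally, we locate the onset of the effect. For one cell we find the exact optimum over all process matrices, which a fixed order attains, whereas for two cells the switch already succeeds with certainty where no definite order does.
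\end{abstract}
\maketitle

\emph{Introduction.}--- Superposition is a resource for quantum technologies, and it is not confined to the states of a system. The order in which operations act can be superposed too. The quantum switch \cite{Chiribella2013,Araujo2014} is the best known example of such an \emph{indefinite causal order}, and process matrices \cite{Oreshkov2012} describe the most general one; see Ref.~\cite{Costa2026} for a review.

Quantum batteries \cite{Campaioli2024} offer a setting in which the value of this resource can be measured in energy. Chen and Hasegawa \cite{Chen2021} observed that no single static field fully charges a qubit whose local Hamiltonian is on, while two such fields in a switch do so for one outcome of the control. The probability they obtain is $1-1/(1+2k)^2$, where $1+2k$ is the ratio of the two Rabi frequencies. Non-unitary charging with a switch was later demonstrated with photons \cite{Zhu2023} and extended to $N$ cyclic orders \cite{Lai2026}, where the ergotropy increases but the mean stored energy does not. Superposed trajectories have also been studied \cite{Lai2024}.

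These works compare with particular definite-order protocols. Capela \emph{et al.} \cite{Capela2023} found that related gains in free energy and ergotropy disappear once the definite-order side has comparable ancillas, and they left open the problem of finding a protocol in which the gain survives. Energetic advantages are known for other tasks, namely work-extraction games that violate causal inequalities \cite{Francica2022} and, closest to our setting, energy-constrained metrology \cite{ChenYang2025}. It is also known that complete preservation of equilibrium forces a definite order \cite{Milz2026}. This raises two questions. Can a switch charge a battery better than \emph{every} definite-order use of the same chargers, and if so, by how much?

In this Letter we answer both. We give $N$ static chargers with which a switch fills the battery for every measurement outcome, while definite orders succeed with probability at most $1/(N-1)!$. Different orders deposit different energies, so the switch creates coherence between energy levels, and a last charger turns this coherence into charge. We prove that the factor $(N-1)!$ cannot be exceeded by any quantum control of the order. We then solve the single-cell problem of Ref.~\cite{Chen2021} exactly, and show that an advantage first appears with two cells and three chargers.

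\emph{Charging with static maps.}--- The battery consists of $M$ identical two-level cells,
\begin{equation}
H_B=\sum_{i=1}^M\ketbra{e}{e}_i ,
\end{equation}
where $\hbar$ and the cell gap are set to one. We write $\ket{x}$ for the symmetric state with $x$ excited cells, and call the span of $\ket{0},\dots,\ket{M}$ the \emph{ladder}. The battery starts in $\ket{0}$.

A \emph{static charger} is a unitary $U=e^{-i(H_B+V)t}$, where $V$ is time independent and has zero diagonal in the product energy basis. For $M=1$, $V$ is a combination of $\sigma^x$ and $\sigma^y$, as in Ref.~\cite{Chen2021}. One static charger never fills the battery, because the conserved quantity $\langle H_B+V\rangle$ equals $0$ in $\ket{0}$ and $M$ in $\ket{M}$.

We shall specify chargers by their action on the ladder. Any ladder unitary $u$ with $u_{00}\neq u_{MM}$ is produced, up to a global phase, by a static charger that conserves $H_B$ off the ladder. To see this, write $u=e^{-iK}$ with $K$ Hermitian. Since $u_{00}\neq u_{MM}$, some eigenvector of $K$ has different weights on $\ket{0}$ and $\ket{M}$. Shifting its eigenvalue by a multiple of $2\pi$, we can arrange that $K_{MM}>K_{00}$. Set
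\begin{equation}
t=\frac{K_{MM}-K_{00}}{M},\qquad G=\frac{K-K_{00}}{t},
\label{eq:static}
\end{equation}
so that $G_{00}=0$ and $G_{MM}=M$. For $0<x<M$ let $d_x=\binom{M}{x}$, and let $G$ act as the constant $(xd_x-G_{xx})/(d_x-1)$ on the states of energy $x$ orthogonal to $\ket{x}$. Every product state with $x$ excited cells then has $\langle G\rangle=x$, so $V=G-H_B$ has zero diagonal.

The comparison between causal structures rests on one rule: all energy comes from the chargers. A protocol may use any finite ancilla with Hamiltonian $H_R\geq0$ that starts at zero energy. Any instrument whose Kraus operators conserve $H=H_B+H_R$ is \emph{free} \cite{ChiribellaYang2017}. A \emph{call} to charger $k$ is the unitary
\begin{equation}
\hat U_k=U_k\otimes\Pi+\mathbb{I}\otimes(\mathbb{I}-\Pi),
\end{equation}
where the projector $\Pi$ commutes with $H_R$, so a charger may be coherently bypassed.

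A \emph{definite-order protocol} alternates free instruments with calls, and all its choices, including which charger comes next, may depend on earlier outcomes. This covers fixed, random and adaptive orders, spare batteries charged in parallel, superposed trajectories and energy measurements. Recording every Kraus index, we may assign an unnormalized pure state to each list of outcomes, or \emph{branch}. We denote by $P$ the probability that the battery ends in $\ket{M}$ and by $E$ its mean final energy. Nothing is post-selected.

\emph{Charging many cells.}--- Let $N=n+1\geq3$, $b=2n^2+1$ and $M\geq2b^n$. To each word $v=k_1\cdots k_m$ of distinct letters from $\{1,\dots,n\}$ we assign the level
\begin{equation}
x(v)=k_1+k_2b+\dots+k_mb^{m-1},
\end{equation}
and the empty word has level $0$. Different words have different levels, since the letters are nonzero digits in base $b$.

For $k\leq n$, let $u_k$ exchange $\ket{x(v)}$ and $\ket{x(vk)}$ for every word $v$ that does not contain $k$, and fix the other levels. These pairs are disjoint, so $u_k$ is unitary. The last charger $u_N$ exchanges $\ket{M}$ with
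\begin{equation}
\ket{\psi}=\frac{1}{\sqrt{n!}}\sum_w\ket{x(w)},
\end{equation}
where $w$ runs over the words of length $n$, and fixes the states orthogonal to both. All $N$ chargers are static. Indeed, Eq.~\eqref{eq:static} with $K=\pm\frac{\pi}{2}(\mathbb{I}-u_k)$ and the appropriate sign gives them the same duration $\pi/(2M)$.

We place chargers $1,\dots,n$ in a switch whose control is in the uniform superposition of all orders. Up to a global phase, the output is $\sum_w\ket{w}^c\ket{x(w)}/\sqrt{n!}$. The control is measured with the effects $\ketbra{f_r}{f_r}$, where
\begin{equation}
\ket{f_r}=b^{-n/2}\sum_w e^{-2\pi i r x(w)/b^n}\ket{w}^c
\end{equation}
and $0\leq r<b^n$. These effects sum to the identity because the $x(w)$ are distinct modulo $b^n$. After outcome $r$ we let the battery evolve under $H_B$ for a time $2\pi r/b^n$. This cancels the phases and leaves $\ket{\psi}$, which charger $N$ sends to $\ket{M}$. Hence
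\begin{equation}
P_{SW}=1,\qquad E_{SW}=M .
\label{eq:sw}
\end{equation}

Our main result is that every definite-order protocol with $N$ calls, even if it repeats chargers, satisfies
\begin{equation}
P_{D}\leq\frac{1}{(N-1)!},\qquad E_{D}\leq\frac{M}{(N-1)!}+2b^n .
\label{eq:main}
\end{equation}

To prove this, we first consider a \emph{reference run} of the protocol in which $u_N$ is replaced by the identity. Its call, denoted $\hat U^0_N$, then conserves $H$. We follow the values that $H$ can take during $q\leq2n$ calls. A call to charger $k\leq n$ changes $H$ by $0$ or by $\pm kb^{m-1}$ with $1\leq m\leq n$. We refer to an increase by $kb^{m-1}$ as a step of rank $m$. In particular, $H$ never exceeds $2n^2b^{n-1}<b^n$.

Steps of rank below $m$ add at most $2n^2b^{m-2}<b^{m-1}$ in total, so the energy $b^{m-1}$ cannot be reached without a step of rank at least $m$. On the other hand, a step of rank above $m$ starts from a battery level of at least $b^{m-1}$, and therefore from $H\geq b^{m-1}$, since $H_R\geq0$. Thus the first step of rank above $m$ comes strictly after the first step of rank at least $m$. It follows that any sequence of changes ending at $H\geq b^{n-1}$ contains steps of ranks $1,2,\dots,n$, in this order.

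Within a branch, the charger used at each call is fixed. Such a sequence is then determined by the positions of these $n$ steps and by one of at most $2n+1$ changes at each other call. Consequently, a branch contains no energy $H\geq b^{n-1}$ if $q<n$, and it contains at most
\begin{equation}
L_j=\binom{n+j}{j}(2n+1)^j
\end{equation}
such energies if $q=n+j$.

Let $\ket{\xi}$ be the state of a reference branch just before a call to charger $N$. It has no component on $\ket{M}$, so up to a phase
\begin{equation}
(\hat U_N-\hat U_N^0)\ket{\xi}=(\ket{M}-\ket{\psi})\otimes\ket{\zeta},
\label{eq:diff}
\end{equation}
where $\ket{\zeta}=(\bra{\psi}\otimes\Pi)\ket{\xi}$. All levels in $\ket{\psi}$ are at least $b^{n-1}$, so $\zeta=0$ if fewer than $n$ calls have been made. After $n+j$ calls, at most $L_j$ of these levels are occupied for each value of the ancilla energy. The Cauchy--Schwarz inequality, applied to each such value separately, gives
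\begin{equation}
\|\zeta\|^2\leq\frac{L_j}{n!}\,\|\xi\|^2 .
\label{eq:overlap}
\end{equation}

Now take a protocol with $N$ calls. It agrees with its reference run through the first $n$ calls, and only the last call can add the term in Eq.~\eqref{eq:diff}. Apart from $\ket{M}\otimes\ket{\zeta}$, the resulting state has energy below $2b^n\leq M$. Since $L_0=1$, the weight of $\ket{M}\otimes\ket{\zeta}$ summed over branches is at most $1/n!$. A final free instrument preserves the distribution of $H$, and $H_B\leq\min(H,M)$. This proves Eq.~\eqref{eq:main}. The order $1,2,\dots,N$ attains the bound on $P_D$.

The separation survives many extra calls. For $N+j$ calls with $j<n$ we use the hybrid argument of Ref.~\cite{BBBV1997}. Keeping the outcomes as orthogonal labels makes each stage an isometry, and the difference between the true and reference states telescopes into one term per call. At most $j+1$ terms are nonzero, and by Eqs.~\eqref{eq:diff} and \eqref{eq:overlap} each has norm at most $\sqrt{2L_j/n!}$. The reference run never fills the battery, so
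\begin{equation}
P_D\leq\frac{2(j+1)^2L_j}{n!}.
\label{eq:extra}
\end{equation}
For fixed $\delta>0$ and $j\leq(1-\delta)n$, this is at most $n^{-\delta n}e^{O(n)}$, which vanishes faster than any exponential.

This threshold is sharp, as $2n+1$ calls suffice in a fixed order. The first $n$ calls collect a definite energy of at least $b^{n-1}$. With an ancilla in the uniform superposition of all $w$, one then calls $k=1,\dots,n$ again, each time borrowing from the stored energy to put the battery at the level that charger $k$ would meet in the order $w$. This adds the energy $x(w)$ coherently, after which a free operation prepares $\ket{\psi}$ for the last call.

\emph{Charging with arbitrary maps.}--- We next show that no choice of chargers gives a larger factor. The chargers may now be arbitrary channels, each called once. We represent each by a unitary on the battery and a private environment, which is not counted in $H$.

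We allow any circuit with quantum control of causal order \cite{Wechs2021} whose internal operations conserve $H$. Such a circuit keeps a coherent record of the set $S$ of chargers already used and of the latest one, $l\in S$. Its components obey
\begin{equation}
\ket{\xi_{S\cup\{k\},k}}=\hat U_k\sum_{l\in S}T^S_{kl}\ket{\xi_{S,l}},\qquad k\notin S,
\label{eq:qcqc}
\end{equation}
where the operators $T^S_{kl}$ conserve $H$, may append empty ancillas, and satisfy $\sum_{k\notin S}T^{S\dagger}_{kl}T^S_{kl'}=\delta_{ll'}\mathbb{I}$. For empty $S$ the sum has a single term, acting on the initial state. After $N$ calls the state is $\sum_k\ket{k}\ket{\xi_k}$, where $k$ labels the last charger, and a free instrument follows. The protocol leading to Eq.~\eqref{eq:sw} is of this form once its measurement is deferred.

For fixed $S$ and $l$, the operators $\{T^S_{kl}\}_k$ form a free instrument. Using it to choose the next charger defines a definite-order protocol with one branch $\ket{\eta_w}$ for each order $w$ of the $N$ chargers. By Eq.~\eqref{eq:qcqc}, $\ket{\xi_k}$ is the sum of the $(N-1)!$ branches that end in $k$. For any operator $F\geq0$, the Cauchy--Schwarz inequality, used as in the pinching inequality \cite{Hayashi2002}, yields
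\begin{equation}
\sum_k\bra{\xi_k}F\ket{\xi_k}\leq(N-1)!\sum_w\bra{\eta_w}F\ket{\eta_w}.
\label{eq:pinch}
\end{equation}

Take $F=f(\min(H,M))$ with $f$ nonnegative and nondecreasing. The left side bounds the final value of $\langle f(H_B)\rangle$ under quantum control. The definite-order protocol attains the sum on the right: it measures $H$, finds an integer $h$, and moves $\min(h,M)$ quanta into the battery. Choosing for $f$ the indicator of $M$, and then $f(x)=x$, we conclude that every quantum-controlled protocol has a definite-order counterpart with
\begin{equation}
P_{QC}\leq(N-1)!\,P_D,\qquad E_{QC}\leq(N-1)!\,E_D .
\label{eq:opt}
\end{equation}
By Eqs.~\eqref{eq:sw} and \eqref{eq:main}, static chargers saturate the first inequality, and saturate the second as $M\to\infty$. The same optimal factor holds for the ergotropy averaged over outcomes. Indeed, ergotropy never exceeds energy, and the two are equal for the pure states left by the counterpart and by our switch protocol.

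Equation~\eqref{eq:opt} shows that two chargers never give an advantage in these quantities. Nor does a switch of any size that is followed only by free operations, as in Refs.~\cite{Chen2021,Zhu2023,Lai2026}. There the control keeps the $\ket{\eta_w}$ orthogonal, so Eq.~\eqref{eq:pinch} holds with factor one. The switch can help only if a further charger acts after its orders have been recombined.

\emph{Charging a single cell.}--- We now return to the model of Ref.~\cite{Chen2021}, with $M=1$ and $N$ static chargers, each called once. We can write $U_k=D_k\,r(\theta_k)D_k'$, where $D_k$ and $D_k'$ are diagonal unitaries and $r(\theta_k)$ is the real rotation by $\theta_k=\arcsin|\bra{e}U_k\ket{g}|$. Let $\Theta=\sum_k\theta_k$.

Here we admit every process matrix \cite{Oreshkov2012}, including those outside Eq.~\eqref{eq:qcqc}. We require only that the battery stay empty when all chargers are diagonal. The optimum is then
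\begin{equation}
P_{\max}=\sin^2\min\{\Theta,\pi/2\}.
\label{eq:one}
\end{equation}

For the upper bound we use a trigonometric form of the polynomial method, which was extended to indefinite order in Ref.~\cite{Abbott2023}. A related local statement is that indefinite order gives no metrological advantage for unitary channels \cite{Wei2026}. Replace every $\theta_k$ by $s\theta_k$ while keeping the process fixed. The probability $P(s)$ is linear in the Choi operator of each call, so it is a finite sum of exponentials $e^{i\lambda s}$ with $|\lambda|\leq2\Theta$. It lies in $[0,1]$ for all real $s$, and $P(0)=0$.

The Bernstein--Szeg\H{o} inequality \cite{Duffin1937} states that an entire function $g$ of exponential type at most $\tau$, which is real and bounded in modulus by one on the real axis, satisfies $g'^2+\tau^2g^2\leq\tau^2$ there. For $g=1-2P$ this gives $|\frac{d}{ds}\arccos g|\leq2\Theta$ wherever $|g|<1$. Since $g(0)=1$, we obtain $\arccos g(1)\leq2\Theta$, which is the upper bound in Eq.~\eqref{eq:one}.

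A fixed order attains the bound, in the manner of bang-bang control \cite{Boscain2006}. The diagonal factors can be undone for free, so the angles add. Suppose that the state is $\cos\alpha\ket{g}+\sin\alpha\ket{e}$ with $\alpha<\pi/2$, and that the next angle $\theta$ would overshoot $\pi/2$. We then apply the free instrument with Kraus operators $\sqrt{1-\mu^2}\ketbra{e}{e}$ and $\ketbra{g}{g}+\mu\ketbra{e}{e}$, where $\mu=\cot\theta\cot\alpha<1$. The first outcome leaves a full battery. The second leaves the angle $\pi/2-\theta$, and the next charger fills the battery.

For example, two chargers with $V=\sigma^x/2$ and $t=\pi/\sqrt2$ have $\Theta=\pi/2$. They reach unit probability at a finite field, which the formula of Ref.~\cite{Chen2021} approaches only as $k\to\infty$.

\emph{Charging two cells.}--- A second cell changes this conclusion. On the ladder $\ket0,\ket1,\ket2$ take
\begin{equation}
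u_1=\frac15\begin{pmatrix}4&-3&0\\3&4&0\\0&0&5\end{pmatrix},\quad
u_2=\frac19\begin{pmatrix}8&-4&1\\4&7&-4\\1&4&8\end{pmatrix}.
\end{equation}
The two orders give $u_2u_1\ket0=(20,37,16)/45$ and $u_1u_2\ket0=(20,40,5)/45$. Define $\chi_x>0$ by averaging their populations,
\begin{equation}
(\chi_0^2,\chi_1^2,\chi_2^2)=\frac{(800,\,2969,\,281)}{4050}.
\end{equation}
Let $u_3$ be a real orthogonal matrix with last row $(\chi_0,\chi_1,\chi_2)$ and first row $(\sin\phi,-\cos\phi,0)$, where $\phi=\arctan(\chi_1/\chi_0)$. Note that $\sin^2\phi>3/4$.

Both $u_1$ and $u_3$ are static by Eq.~\eqref{eq:static}. Up to free evolution before and after, $u_2$ is a single-cell static charger with $\sin\theta=1/3$ applied to both cells. The singlet is an eigenstate of all three chargers.

We put chargers 1 and 2 in a switch with control $\ket{+}^c$ and measure the control in the basis $(\ket0\pm i\ket1)^c/\sqrt2$. Both orders give real vectors, so either outcome leaves amplitudes of modulus $\chi_x$. A free unitary removes their phases, and charger 3 fills the battery with certainty.

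Suppose that a definite-order protocol calling each charger once also has $P=1$. An unused charger counts as fully bypassed. In a branch of total weight $p>0$, let $p_x$ be the weight at $H=x$. Free instruments preserve these weights when summed over outcomes. We need two observations.

First, a call to $u$ leaves a zero-energy weight $p_0'$ with
\begin{equation}
\sqrt{p_0'}\geq|u_{00}|\sqrt{p_0}-|u_{01}|\sqrt{p_1}-|u_{02}|\sqrt{p_2}.
\label{eq:vac}
\end{equation}
Indeed, let $a_x$ be the zero-energy ancilla vector that accompanies $\ket{x}$ into the charger, and let $a$ be the one that accompanies $\ket0$ in the bypass. Then
\begin{align*}
p_0'&=\|a\|^2+\|u_{00}a_0+u_{01}a_1+u_{02}a_2\|^2\\
&\geq\|u_{00}(a+a_0)+u_{01}a_1+u_{02}a_2\|^2,
\end{align*}
and the triangle inequality gives Eq.~\eqref{eq:vac}. For our chargers, equality with a positive right side requires that $a=0$, that $\|a_1\|^2=p_1$, and that $a_1$ be a nonnegative multiple of $a_0$.

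Second, the last call must leave the battery in $\ket2$ whenever the ancilla has zero energy. Hence $a=0$ and $(a_0,a_1,a_2)$ is proportional to the last row of $u$. The weights entering that call therefore satisfy
\begin{equation}
p_0\leq0,\qquad p_0\leq\frac{p}{81},\qquad p_0\leq\frac{16p}{81}
\label{eq:last}
\end{equation}
when the last charger is 1, 2 or 3, respectively. If it is charger 3, we also have
\begin{equation}
800\,p_1\geq2969\,p_0,\qquad 800\,p_2\geq281\,p_0 .
\label{eq:last3}
\end{equation}
These conditions are linear, so they also hold immediately after the second call.

We condition on the outcomes that precede the first call and normalize the state. We then examine the branches just before the second call, in each of which the remaining order is fixed. Equations~\eqref{eq:vac} and \eqref{eq:last} constrain each of them.

If charger 3 is first, the summed $p_0$ is at least $\sin^2\phi$, so some branch has $p_0>3p/4$. The remaining order $(1,2)$ requires $4\sqrt{p_0}-3\sqrt{p_1}\leq5\sqrt p/9$, and $(2,1)$ requires $8\sqrt{p_0}\leq4\sqrt{p_1}+\sqrt{p_2}$. Both fail in that branch.

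If charger 1 is first, then $p=p_0+p_1$ and the summed weights obey $16p_1\leq9p_0$. The order $(3,2)$ requires $\sin\phi\sqrt{p_0}-\cos\phi\sqrt{p_1}\leq\sqrt p/9$, which forces $16p_1>9p_0$. The order $(2,3)$ requires $2\sqrt{p_0}-\sqrt{p_1}\leq\sqrt p$, which forces $16p_1\geq9p_0$. Hence every branch uses $(2,3)$, has $16p_1=9p_0$, and saturates Eq.~\eqref{eq:vac}. Its whole state thus enters charger 2 as $(4\ket0+3\ket1)/5$ with an empty ancilla. It leaves with $p_1'/p_0'=1369/400$, contrary to Eq.~\eqref{eq:last3}.

If charger 2 is first, consider
\begin{equation}
\ell=\frac{2p_0-3p_1}{5}-\frac{16p}{81}.
\end{equation}
The summed weights are a mixture of $(64,16,1)/81$ and $(1,0,0)$, so the summed $\ell$ is nonnegative. The order $(3,1)$ requires $p_1\geq p_0\tan^2\phi$, and so $\ell<0$. The order $(1,3)$ requires
\begin{equation}
\frac{16p}{81}\geq p_0'\geq\frac{(4\sqrt{p_0}-3\sqrt{p_1})_+^2}{25}\geq\frac{2p_0-3p_1}{5},
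\label{eq:chain}
\end{equation}
where $(\cdot)_+$ is the positive part, and so $\ell\leq0$. The last inequality reduces to $(\sqrt{p_0}-2\sqrt{p_1})^2\geq0$ when the bracket is positive, and otherwise its right side is nonpositive.

Every branch must therefore use $(1,3)$, with equality throughout Eq.~\eqref{eq:chain}. All the weight at energies 0 and 1 then enters charger 1 with an empty ancilla, and cannot reach energy 2. Summing over branches gives $p_0'=16/81$ and $p_2'\leq1/81$, again contrary to Eq.~\eqref{eq:last3}. Thus no definite-order protocol fills the two cells with certainty.

\emph{Conclusions.}--- A quantum switch can make full charging by static fields deterministic in cases where no definite-order protocol with the same calls can. With $N$ chargers, the largest gain that quantum control of the order gives in success probability is exactly $(N-1)!$, and the gain in stored energy has the same supremum. Two cells and three chargers suffice for an advantage, and by Eqs.~\eqref{eq:one} and \eqref{eq:opt} neither number can be lowered within this class of protocols.

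The factorial gain uses engineered collective fields on $e^{O(N\log N)}$ cells, and a definite order catches up when given about twice as many calls. For two cells we have excluded certainty without computing the size of the gap. It remains open whether few-body fields allow an unbounded gain, and whether more general process matrices can exceed $(N-1)!$ on many cells.

\end{document}
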